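\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\To}{\Rightarrow}
\newcommand{\TO}{\Rrightarrow}
\newcommand{\maps}{\colon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Gray}{\mathbf{Gray}}
\newcommand{\EM}{\mathbf{EM}}
\newcommand{\Alg}{\T\text{-}\mathbf{Alg}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bu}{\mathbf{u}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title{Frobenius algebras, Kleisli objects and ambidextrous adjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
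We give a short proof of Lauda's theorem that a Frobenius monad in any
2-category is generated by an ambidextrous adjunction in the free
completion under Eilenberg-Moore objects. This completion consists of
$\Cat$-valued 2-functors, with the morphisms reversed, and its
Eilenberg-Moore objects are pointwise Kleisli categories. So only free
algebras have to be considered, and for these the second adjunction is a
restatement of the Frobenius condition. The same argument proves the
categorified theorem, for Frobenius pseudomonads in any semistrict
3-category, with all of its coherence laws. No comonads, coalgebras or
mates are needed.
\end{abstract}

\section{Introduction}

The aim of this paper is to simplify the proof of two results of
Lauda~\cite{Lauda}. The first says:
\begin{quote}
{\it A Frobenius monad in a 2-category $\K$ is generated by an ambijunction
in the Eilenberg-Moore completion $\EM(\K)$. In particular, this applies to
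a Frobenius object in an arbitrary monoidal category.}
\end{quote}
An \emph{ambijunction}, or ambidextrous adjunction, is a pair of adjunctions
$F\dashv U\dashv F$. Composing the two makes the monad $T=UF$ adjoint to
itself, with a counit of the form $\varepsilon\cdot\mu$, and this is what it
means for $T$ to be Frobenius. The theorem is the converse. An
Eilenberg-Moore object supplies $F\dashv U$ for any monad, so the problem is
to show that $U\dashv F$.

To see the idea, take a Frobenius monad on a category. Morphisms between
\emph{free} algebras satisfy
\[
 \mathrm{Hom}(Fy,Fx)\;\cong\;\mathrm{Hom}(y,Tx)\;\cong\;\mathrm{Hom}(Ty,x)
 \;=\;\mathrm{Hom}(UFy,x),
\]
first by freeness and then by self-adjointness. This is the bijection
required for $U\dashv F$, so any difficulty comes from the algebras that are
not free. Now $\EM(\K)$ is constructed as a full sub-2-category of
$[\K,\Cat]^{\op}$. Because of the `op', an Eilenberg-Moore object there is a
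2-functor whose values are \emph{Kleisli} categories, in which every object
is free. The display therefore proves the theorem.

Earlier proofs take a longer route. Frobenius monads go back to
Lawvere~\cite{Lawvere}, and M\"uger~\cite{Muger} obtained ambijunctions from
Frobenius objects under some hypotheses on the monoidal category.
Street~\cite{StreetFrob} treated $\K=\Cat$ using the theorem of Eilenberg and
Moore~\cite{EM} on adjoint monads. Lauda extends that method: he makes the
right adjoint of $T$ into a comonad by taking mates, identifies algebras with
coalgebras, and then identifies free algebras with cofree coalgebras. B\"ohm
and G\'omez-Torrecillas~\cite[\S4.3]{BG} give a direct argument in $\Cat$,
which also covers certain monads without unit. They start from the
comultiplication, and build the unit of $U\dashv F$ from the presentation of
each algebra as a coequalizer of free ones. The proof below needs none of
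these steps. The statement about all algebras, and with it Street's theorem,
follows afterwards by applying a hom-functor (Corollary~\ref{cor:internal}).

The saving is greatest for Lauda's second result:
\begin{quote}
{\it A Frobenius pseudomonad in a $\Gray$-category $\K$ is generated by a
pseudo ambijunction in $\EM(\K)$. In particular, this applies to a Frobenius
pseudomonoid in an arbitrary semistrict monoidal 2-category.}
\end{quote}
The only earlier proof we know is the one in \cite[\S3]{Lauda}. It develops a
calculus of mates under pseudoadjunction, transports the pseudomonad to a
pseudocomonad, constructs an equivalence between pseudoalgebras and
pseudocoalgebras, and compares the free and cofree ones. In our proof the
bijections in the display simply become equivalences of categories. The
coherence cells are then determined by full faithfulness, and their laws
follow from uniqueness. We never verify an axiom for a pseudoalgebra or for a
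morphism of pseudoalgebras.

The ingredients are known, and our contribution is the observation that they
suffice. The construction of $\EM(\K)$ from pointwise Kleisli categories is
due to Lack and Street~\cite{LS}. It is recalled in~\cite{Lauda}, where the
proof uses the completion only to ensure that Eilenberg-Moore objects exist.
The displayed bijection is of the kind underlying Kleiner's isomorphism of
Kleisli categories~\cite{Kleiner}, and Heunen and Karvonen~\cite{HK}
characterize dagger Frobenius monads by their Kleisli categories. Kleisli
objects in $\Gray$ have been described by Miranda~\cite{Miranda}; we need only
their sets of objects, which we compute directly. Proposition~\ref{prop:crit}
is a version with parameters of the construction of biadjoints from
biuniversal arrows; see Street~\cite{StreetFib}, Fiore~\cite[Ch.~9]{Fiore} and
Dost\'al~\cite{Dostal}. We prove it in full. The two main proofs quote only the
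background needed to state the theorems: the construction of $\EM(\K)$, and
the usual adjunction $F\dashv U$ of an arbitrary monad or pseudomonad.

\section{Kleisli categories and Frobenius objects}

\subsection{Preliminaries}

We work in a universe in which $\K$ is small. Juxtaposition denotes
composition of morphisms of $\K$ and whiskering. A dot denotes vertical
composition of 2-morphisms of $\K$, and also composition in an ordinary
category.

\begin{defn}
A {\em Frobenius monad} on an object $B$ of a 2-category $\K$ consists of
\begin{itemize}
\item a monad $\T=(T,\mu,\eta)$ on $B$, and
\item a 2-morphism $\varepsilon\maps T\To 1$,
\end{itemize}
such that $\sigma=\varepsilon\cdot\mu$ is the counit of an adjunction
$T\dashv T$. We write $\iota\maps 1\To TT$ for its unit.
\end{defn}

For any monad $\T$ on $B$, let $\Alg(X)$ be the category of algebras for the
monad $s\mapsto Ts$ on $\K(X,B)$. An \emph{Eilenberg-Moore object} is an object
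$B^{\T}$ with a 2-natural isomorphism $\K(-,B^{\T})\cong\Alg$. The identity of
$B^{\T}$ corresponds to an algebra $(U\maps B^{\T}\to B,\ \nu\maps TU\To U)$.
The algebra $(T,\mu)$ corresponds to a morphism $F\maps B\to B^{\T}$, and the
algebra map $\nu\maps(TU,\mu U)\to(U,\nu)$ to a 2-morphism $e\maps FU\To 1$.
Thus
\[
 UF=T,\qquad UeF=\mu ,
\]
and the unit laws $\nu\cdot\eta U=1$ and $\mu\cdot T\eta=1$ give an adjunction
$F\dashv U$ with unit $\eta$ and counit $e$.

\subsection{Free algebras}

\begin{lem}\label{lem:free}
Let $L\maps\cC\to\cA$ be a functor with right adjoint $R$ and counit $e$. Put
$S=RL$ and $\mu=ReL$. Suppose that $\varepsilon\maps S\To 1$ is such that
$\sigma=\varepsilon\cdot\mu$ is the counit of an adjunction $S\dashv S$. Then
\begin{equation}\label{eq:Phi}
 \Phi\maps\cA(a,Lx)\to\cC(Ra,x),\qquad h\mapsto\varepsilon_x\cdot Rh ,
\end{equation}
is a bijection whenever $a=Ly$ for some $y$.
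\end{lem}

\begin{proof}
Consider the composite
\begin{equation}\label{eq:key}
 \cC(y,Sx)\longrightarrow\cA(Ly,Lx)\xrightarrow{\ \Phi\ }\cC(Sy,x),
 \qquad
 g\;\mapsto\; e_{Lx}\cdot Lg\;\mapsto\;\sigma_x\cdot Sg .
\end{equation}
The first map is bijective since $L\dashv R$, and the composite is bijective
since $S\dashv S$.
\end{proof}

\subsection{Eilenberg-Moore completions}\label{sec:EM}

The free completion $\EM(\K)$ is the closure of the representables under
Eilenberg-Moore objects in $[\K,\Cat]^{\op}$, taken as a full
sub-2-category~\cite{LS}. Here `op' reverses the morphisms but not the
2-morphisms. We identify $\K$ with its image under the fully faithful
2-functor $B\mapsto\K(B,-)$.

Let $\T$ be a monad on $B$ in $\K$, and form $B^{\T}$, $U$ and $F$ in
$\EM(\K)$. Since reversing the morphisms exchanges left and right adjoints, we
give these data new names when we read them in $[\K,\Cat]$:
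\begin{equation}\label{eq:dict}
\begin{array}{l|ccccc}
 \text{in }\EM(\K) & B & B^{\T} & U\maps B^{\T}\to B & F\maps B\to B^{\T} & T=UF\\
 \hline
 \text{reversed} & \cC=\K(B,-) & \cA & L\maps\cC\to\cA & R\maps\cA\to\cC & S=RL
\end{array}
\end{equation}
The 2-morphisms keep their names. For $y\maps B\to X$ we have $Sy=yT$,
$\mu_y=y\mu$, and so on. The adjunction $F\dashv U$ becomes $L\dashv R$, with
$ReL=\mu$.

An Eilenberg-Moore object in $[\K,\Cat]^{\op}$ is a Kleisli object in
$[\K,\Cat]$. This is a weighted colimit, so it is computed pointwise. Thus for
each $X$ in $\K$ the category $\cA X$ is the Kleisli category of the monad $S$
on $\cC X$, and $L\maps\cC X\to\cA X$ is the free functor~\cite{LS}. In
particular, \emph{$L$ is pointwise bijective on objects}.

\subsection{Frobenius monads and ambijunctions}

\begin{thm}[Lauda]\label{thm:main}
Let $(\T,\varepsilon)$ be a Frobenius monad on $B$ in a 2-category $\K$. In
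$\EM(\K)$ there is an adjunction $U\dashv F$ with counit $\varepsilon$. Thus
the ambijunction $F\dashv U\dashv F$ generates $(\T,\varepsilon)$.
\end{thm}

\begin{proof}
We must show that $R\dashv L$ in $[\K,\Cat]$ with counit $\varepsilon$. Every
object $a$ of $\cA X$ has the form $Ly$, so by Lemma~\ref{lem:free} the natural
map $\Phi$ is always bijective. Hence $R\dashv L$ at each $X$, with counit
$\varepsilon$ and unit $j_a=\Phi^{-1}(1_{Ra})$. The functors induced by a
morphism $X\to Y$ of $\K$ commute with $L$, $R$ and $\varepsilon$, hence with
$\Phi$, hence with $j$. So $j$ is a 2-morphism of $[\K,\Cat]$, and the
triangle identities hold because they hold pointwise.
\end{proof}

\begin{cor}\label{cor:object}
Every Frobenius object in a monoidal category $M$ is generated by an
ambijunction in $\EM(\Sigma M)$, where $\Sigma M$ is a strictification of $M$
regarded as a 2-category with one object $B$. Moreover $M$ is monoidally
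equivalent to $\EM(\Sigma M)(B,B)$.
\end{cor}

\begin{proof}
A Frobenius object is a monoid $(T,\mu,\eta)$ and comonoid
$(T,\delta,\varepsilon)$ with
$T\mu\cdot\delta T=\delta\cdot\mu=\mu T\cdot T\delta$. For
$\iota=\delta\cdot\eta$ this gives $T\mu\cdot\iota T=\delta=\mu T\cdot T\iota$.
The counit laws are then the triangle identities for $\iota$ and
$\varepsilon\cdot\mu$, so Theorem~\ref{thm:main} applies. The ambijunction also
recovers $\delta$. Indeed, \eqref{eq:key} sends $\iota_y$ to $1_{Sy}$, so that
\begin{equation}\label{eq:unit}
 j_{Ly}=e_{LSy}\cdot L\iota_y .
\end{equation}
Applying $R$ and taking $y=1_B$ gives $UjF=T\mu\cdot\iota T=\delta$. The last
assertion holds because $\Sigma M\to\EM(\Sigma M)$ is fully faithful.
\end{proof}

Taking $M$ to be the category of vector spaces covers all Frobenius algebras,
and hence all 2D topological quantum field theories, which correspond to the
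commutative ones~\cite{Abrams}.

The embedding $\K\to\EM(\K)$ need not preserve Eilenberg-Moore objects that
$\K$ already has. The theorem nevertheless holds for these too.

\begin{cor}\label{cor:internal}
For a Frobenius monad $(\T,\varepsilon)$ on $B$ in $\K$, the free algebra
morphism $\K(-,B)\to\Alg$ is right adjoint to the forgetful one in
$[\K^{\op},\Cat]$, with counit $\varepsilon$. If $\T$ has an Eilenberg-Moore
object in $\K$, then $U\dashv F$ in $\K$ with counit $\varepsilon$.
\end{cor}

\begin{proof}
Consider the 2-functor $\EM(\K)\to[\K^{\op},\Cat]$ that sends $A$ to the
restriction of $\EM(\K)(-,A)$ to $\K$. It sends $B$ to $\K(-,B)$. By the
universal property of $B^{\T}$, it sends $B^{\T}$ to $\Alg$, and $U$ and $F$ to
the forgetful and free morphisms. Any 2-functor preserves adjunctions, which
proves the first claim. The second follows by the Yoneda lemma.
\end{proof}

\section{Categorification}

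We now repeat the argument one dimension higher. Let $\Gray$ be the symmetric
monoidal closed category of 2-categories and 2-functors whose internal homs
consist of 2-functors, pseudonatural transformations and modifications. A
\emph{$\Gray$-category}, or semistrict 3-category, is a category enriched in
$\Gray$. From now on $\K$ is a small $\Gray$-category.

The 2-categories in which we calculate play the role of the categories $\cC X$
and $\cA X$ above. In them a dot denotes composition of 1-cells and horizontal
composition of 2-cells, and $\circ$ denotes vertical composition. A
pseudonatural transformation $t\maps P\To Q$ has 1-cells $t_a\maps Pa\to Qa$
and, for $f\maps a\to b$, invertible 2-cells
\[
 t_f\maps t_b\cdot Pf\To Qf\cdot t_a .
\]
These are natural in $f$, and satisfy $t_{1}=1$ and
$t_{f'\cdot f}=(Qf'\cdot t_f)\circ(t_{f'}\cdot Pf)$.

We also need the enriched functor category $[\K,\Gray]$, whose homs are the
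ends $\int_X\Gray(\cA X,\cC X)$ \cite[\S2.2]{Kelly}. For a 2-morphism
$\kappa\maps k\To k'\maps X\to Y$ of $\K$, we write simply $k$, $k'$ and
$\kappa$ for the images under any $\Gray$-functor $\K\to\Gray$. The end then
has the following description.
\begin{itemize}
\item A morphism $P\maps\cA\to\cC$ is a family of 2-functors $\cA X\to\cC X$
 that commutes strictly with the action of all cells of $\K$. In particular
 $Pk=kP$, $P\kappa_a=\kappa_{Pa}$ and $P\kappa_f=\kappa_{Pf}$.
\item A 2-morphism is a family of pseudonatural transformations $t$ with
\begin{equation}\label{eq:nat}
 kt_a=t_{ka},\qquad kt_f=t_{kf},\qquad t_{\kappa_a}=(\kappa_{t_a})^{-1}.
\end{equation}
\item A 3-morphism is a family of modifications $\Omega$ with
 $k\Omega_a=\Omega_{ka}$.
\end{itemize}
All composites and interchange isomorphisms are formed pointwise.

\subsection{Pseudoadjunctions}

\begin{defn}
A {\em pseudoadjunction} $P\dashv_p Q$ in a $\Gray$-category consists of
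\begin{itemize}
\item a unit $i\maps 1\To QP$ and a counit $e\maps PQ\To 1$, and
\item invertible 3-morphisms $I\maps 1_Q\TO Qe\cdot iQ$ and
 $E\maps eP\cdot Pi\TO 1_P$,
\end{itemize}
such that the composites
\begin{gather}
 e\xrightarrow{\,e\cdot PI\,}e\cdot PQe\cdot PiQ
  \;\cong\; e\cdot ePQ\cdot PiQ\xrightarrow{\,e\cdot EQ\,}e,\label{eq:s1}\\
 i\xrightarrow{\,IP\cdot i\,}QeP\cdot iQP\cdot i
  \;\cong\; QeP\cdot QPi\cdot i\xrightarrow{\,QE\cdot i\,}i\label{eq:s2}
\end{gather}
are identities. The middle maps are interchange isomorphisms.
\end{defn}

In $\Gray$ these interchange isomorphisms are given by the 2-cells $e_{e_x}$
and $i_{i_a}$. Reversing the morphisms of a $\Gray$-category turns
$P\dashv_p Q$ into $Q\dashv_p P$. The unit and counit are unchanged, $(I,E)$
is replaced by $(E^{-1},I^{-1})$, and \eqref{eq:s1} and \eqref{eq:s2} are
replaced by their inverses.

\begin{lem}\label{lem:pfree}
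Let $L\maps\cC\to\cA$ be a 2-functor, and let $L\dashv_p R$ in $\Gray$ with
counit $e$. Put $S=RL$ and $\mu=ReL$. Suppose that $\varepsilon\maps S\To 1$ is
such that $\sigma=\varepsilon\cdot\mu$ is the counit of a pseudoadjunction
$S\dashv_p S$. Then the functor $\Phi$ defined by \eqref{eq:Phi} is an
equivalence whenever $a=Ly$ for some $y$.
\end{lem}

\begin{proof}
For any $P\dashv_p Q$ in $\Gray$, the functor $g\mapsto e_b\cdot Pg$ from
1-cells $y\to Qb$ to 1-cells $Py\to b$ is an equivalence. A pseudo-inverse is
$h\mapsto Qh\cdot i_y$, in view of the natural isomorphisms
\[
 Qe_b\cdot QPg\cdot i_y\cong Qe_b\cdot i_{Qb}\cdot g\cong g,
 \qquad
 e_b\cdot PQh\cdot Pi_y\cong h\cdot e_{Py}\cdot Pi_y\cong h .
\]
So in \eqref{eq:key} both the first functor and the composite are
equivalences.
\end{proof}

The next proposition replaces the formula $j_a=\Phi^{-1}(1_{Ra})$. It does not
involve pseudomonads.

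\begin{prop}\label{prop:crit}
Let $L\maps\cC\to\cA$, $R\maps\cA\to\cC$ and $\varepsilon\maps RL\To 1$ be
given in $[\K,\Gray]$. Suppose that:
\begin{itemize}
\item at each $X$ in $\K$, all the functors $\Phi$ of \eqref{eq:Phi} are fully
 faithful;
\item each object $a$ of each $\cA X$ is given a 1-cell $j_a\maps a\to LRa$ and
 an invertible 2-cell $\theta_a\maps\Phi(j_a)\To 1_{Ra}$, with $kj_a=j_{ka}$
 and $k\theta_a=\theta_{ka}$ for all $k\maps X\to Y$.
\end{itemize}
Then $R\dashv_p L$ in $[\K,\Gray]$, with counit $\varepsilon$ and with a unit
whose components are the $j_a$.
\end{prop}

\begin{proof}
Fix $X$. A \emph{lift} of a 1-cell $g\maps Ra\to x$ is a pair $\bh=(h,\beta)$,
where $h\maps a\to Lx$ and $\beta\maps\Phi(h)\To g$ is invertible. Given lifts
$(h,\beta)$ of $g$ and $(h',\beta')$ of $g'$, define the \emph{transpose} of a
2-cell $\xi\maps h\To h'$ to be
\[
 |\xi|=\beta'\circ\Phi(\xi)\circ\beta^{-1}\maps g\To g'.
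\]
Transposition preserves vertical composites. Since $\Phi$ is fully faithful,
it is a bijection from 2-cells $h\To h'$ to 2-cells $g\To g'$, and it reflects
invertibility. So 2-cells between given lifts can be defined, and compared,
through their transposes.

If $\bh$ lifts $g$, and $f\maps a'\to a$ and $m\maps x\to x'$ are 1-cells, then
\[
 Lm\cdot\bh\cdot f:=\bigl(Lm\cdot h\cdot f,\;\;
 (m\cdot\beta\cdot Rf)\circ(\varepsilon_m\cdot Rh\cdot Rf)\bigr)
\]
lifts $m\cdot g\cdot Rf$. This operation is strictly associative and unital in
$m$ and $f$, by the composition and unit laws for $\varepsilon_m$. For 2-cells
$\omega\maps m\To m'$ and $\phi\maps f\To f'$ we have
\begin{equation}\label{eq:whisk}
 |L\omega\cdot\xi\cdot\phi|=\omega\cdot|\xi|\cdot R\phi .
\end{equation}
Indeed, by naturality of $\varepsilon_m$ in $m$, conjugating
$\Phi(L\omega\cdot\xi\cdot\phi)$ by $\varepsilon_m$ and $\varepsilon_{m'}$
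gives $\omega\cdot\Phi(\xi)\cdot R\phi$. Conjugating this by $\beta$ and
$\beta'$ gives the right-hand side.

\smallskip\noindent\emph{The data.}
We have a lift $\bj_a=(j_a,\theta_a)$ of $1_{Ra}$ and a lift
$\bu_x=(1_{Lx},1)$ of $\varepsilon_x$. For $f\maps a\to b$, define invertible
2-cells
\[
 j_f\maps\bj_b\cdot f\To LRf\cdot\bj_a,
 \qquad
 J_x\maps\bu_x\To L\varepsilon_x\cdot\bj_{Lx}
\]
by $|j_f|=1_{Rf}$ and $|J_x|=1_{\varepsilon_x}$. We show that
$(j,\varepsilon,J,\theta)$ serves as $(i,e,I,E)$, using \eqref{eq:whisk} to
compute transposes.

\smallskip\noindent\emph{The laws at $X$.}
\begin{enumerate}
\item The 2-cells $j_{1_a}$, $j_{f'\cdot f}$ and
 $(LRf'\cdot j_f)\circ(j_{f'}\cdot f)$ have identity transposes, so the first
 is an identity and the other two agree. For $\phi\maps f\To f'$, both
 $j_{f'}\circ(j_b\cdot\phi)$ and $(LR\phi\cdot j_a)\circ j_f$ have transpose
 $R\phi$. Hence $j$ is pseudonatural.

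\item Written out, the equations $|j_f|=1$ and $|J_x|=1$ are
\begin{align*}
 (Rf\cdot\theta_a)\circ(\varepsilon_{Rf}\cdot Rj_a)\circ
   (\varepsilon_{Rb}\cdot Rj_f)&=\theta_b\cdot Rf,\\
 (\varepsilon_x\cdot\theta_{Lx})\circ(\varepsilon_{\varepsilon_x}\cdot Rj_{Lx})
   \circ(\varepsilon_x\cdot RJ_x)&=1 .
\end{align*}
 The first says that $\theta$ is a modification
 $\varepsilon R\cdot Rj\TO 1_R$. The second is the law \eqref{eq:s1}.

\item For $J$ to be a modification we need, for $m\maps x\to x'$,
\[
 (L\varepsilon_m\cdot j_{Lx})\circ(L\varepsilon_{x'}\cdot j_{Lm})\circ
 (J_{x'}\cdot Lm)=Lm\cdot J_x .
\]
 Regard both sides as 2-cells from $\bu_{x'}\cdot Lm=(Lm,1)$ to
 $L(m\cdot\varepsilon_x)\cdot\bj_{Lx}$. The left side has transpose
 $\varepsilon_m\circ 1\circ 1$. The right side has transpose $1$ when its
 source is taken to be $Lm\cdot\bu_x=(Lm,\varepsilon_m)$, and so has transpose
 $\varepsilon_m$ when its source is $(Lm,1)$. The two sides therefore agree.

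\item The component at $a$ of \eqref{eq:s2} is
\[
 (j_a,1)=\bu_{Ra}\cdot j_a
 \xrightarrow{J_{Ra}\cdot j_a}L\varepsilon_{Ra}\cdot\bj_{LRa}\cdot j_a
 \xrightarrow{L\varepsilon_{Ra}\cdot j_{j_a}}L(\Phi j_a)\cdot\bj_a
 \xrightarrow{L\theta_a\cdot j_a}\bj_a .
\]
 Its transpose is $\theta_a\circ1\circ1$. The identity of $j_a$, regarded as a
 2-cell $(j_a,1)\To(j_a,\theta_a)$, also has transpose $\theta_a$. So the
 composite is the identity.
\end{enumerate}

\noindent\emph{Dependence on $X$.}
A morphism $k\maps X\to Y$ commutes with $L$, $R$, $\varepsilon$ and the lifts
$\bj_a$, so it preserves transposes. Hence $kj_f=j_{kf}$ and $kJ_x=J_{kx}$.
Only the last equation of \eqref{eq:nat} for $j$ remains. For
$\kappa\maps k\To k'$, regard $\kappa_{j_a}$ as a 2-cell
$LR\kappa_a\cdot\bj_{ka}\To\bj_{k'a}\cdot\kappa_a$. Using \eqref{eq:nat} for
$\varepsilon$, and then the pseudonaturality of $\kappa$, we find
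\begin{align*}
 |\kappa_{j_a}|
 &=(k'\theta_a\cdot\kappa_{Ra})\circ(k'\varepsilon_{Ra}\cdot\kappa_{Rj_a})
   \circ(\kappa_{\varepsilon_{Ra}}\cdot kRj_a)
   \circ(\kappa_{Ra}\cdot k\theta_a)^{-1}\\
 &=(k'\theta_a\cdot\kappa_{Ra})\circ\kappa_{\Phi(j_a)}
   \circ(\kappa_{Ra}\cdot k\theta_a)^{-1}
 \;=\;\kappa_{1_{Ra}}\;=\;1 .
\end{align*}
Therefore $\kappa_{j_a}$ is the inverse of $j_{\kappa_a}$.
\end{proof}

\subsection{Pseudomonads}

We use the standard definitions of Marmolejo~\cite{Mar}, as does~\cite{Lauda}.
A \emph{pseudomonad} $\T$ on $B$ consists of $T\maps B\to B$,
$\mu\maps TT\To T$, $\eta\maps 1\To T$ and invertible 3-morphisms
\[
 \lambda\maps\mu\cdot\eta T\TO 1,\qquad
 \rho\maps 1\TO\mu\cdot T\eta,\qquad
 \alpha\maps\mu\cdot T\mu\TO\mu\cdot\mu T,
\]
subject to the pentagon and triangle equations. A \emph{pseudoalgebra} with
domain $X$ consists of $s\maps X\to B$, $\nu\maps Ts\To s$ and invertible
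3-morphisms $\psi\maps\nu\cdot\eta s\TO 1$ and
$\chi\maps\nu\cdot T\nu\TO\nu\cdot\mu s$, subject to the corresponding two
equations between 3-morphisms. Pseudoalgebras form a $\Gray$-functor
$\Alg\maps\K^{\op}\to\Gray$, and an \emph{Eilenberg-Moore object} $B^{\T}$ is a
representing object for it.

We recall two facts about arbitrary pseudomonads from Lack~\cite{Lack}, who
builds on~\cite{Mar}.
\begin{itemize}
\item Eilenberg-Moore objects are the $\Gray$-enriched limits for a fixed small
 weight.
\item If $B^{\T}$ exists, with universal pseudoalgebra $(U,\nu,\psi,\chi)$,
 then there is a pseudoadjunction $F\dashv_p U$ that induces $\T$. Here $F$
 corresponds to the free pseudoalgebra $(T,\mu,\lambda,\alpha)$, the unit is
 $\eta$, and the counit $e$ corresponds to $(\nu,\chi)$. In particular $UF=T$
 and $UeF=\mu$.
\end{itemize}
By the first fact and \cite[\S5.7]{Kelly}, the free completion $\EM(\K)$ is the
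closure of the representables under these limits in $[\K,\Gray]^{\op}$, taken
as a full sub-$\Gray$-category. For a pseudomonad $\T$ on $B$ in $\K$ we form
$B^{\T}$ in $\EM(\K)$ and use the notation \eqref{eq:dict} again. Thus
$L\dashv_p R$ in $[\K,\Gray]$, with $RL=S$ and $ReL=\mu$.

\begin{lem}\label{lem:bo}
For each $X$ in $\K$, the 2-functor $L\maps\cC X\to\cA X$ is bijective on
objects.
\end{lem}

\begin{proof}
Weighted colimits in $[\K,\Gray]$ are pointwise, so $\cA X$ is an
Eilenberg-Moore object in $\Gray^{\op}$ for the pseudomonad $S$ on $\cC X$.
Hence 2-functors $G\maps\cA X\to\cD$ correspond bijectively to pseudoalgebras
$(H\maps\cC X\to\cD,\ \nu\maps HS\To H,\ \psi,\chi)$, where $H=GL$.

Let $\cD$ have an arbitrary set $D$ of objects, and let all its hom-categories
be terminal. A 2-functor into $\cD$ is just a function from objects to $D$.
Between parallel 2-functors into $\cD$ there is exactly one pseudonatural
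transformation, and it has only the identity modification. So every $H$
carries exactly one pseudoalgebra structure. Composition with $L$ is therefore
a bijection from functions $\mathrm{ob}\,\cA X\to D$ to functions
$\mathrm{ob}\,\cC X\to D$. Since $D$ is arbitrary, $L$ is bijective on objects.
\end{proof}

\subsection{Frobenius pseudomonads and pseudo ambijunctions}

\begin{defn}
A {\em Frobenius pseudomonad} is a pseudomonad $\T$ together with a 2-morphism
$\varepsilon\maps T\To 1$ and a pseudoadjunction $T\dashv_p T$ with counit
$\sigma=\varepsilon\cdot\mu$. A {\em Frobenius pseudomonoid} in a semistrict
monoidal 2-category $\mathcal M$ is a Frobenius pseudomonad in the
corresponding one-object $\Gray$-category $\Sigma\mathcal M$.
\end{defn}

\begin{thm}[Lauda]\label{thm:pmain}
Let $(\T,\varepsilon)$ be a Frobenius pseudomonad on $B$ in a $\Gray$-category
$\K$. In $\EM(\K)$ there is a pseudoadjunction $U\dashv_p F$ with counit
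$\varepsilon$. Thus the pseudo ambijunction $F\dashv_p U\dashv_p F$ generates
$(\T,\varepsilon)$.
\end{thm}

\begin{proof}
In $[\K,\Gray]$ we have $L\dashv_p R$, and also $S\dashv_p S$ with counit
$\sigma$, a unit $\iota$, and an invertible 3-morphism
$\Upsilon\maps\sigma S\cdot S\iota\TO 1_S$. By Lemma~\ref{lem:bo}, each object
of $\cA X$ is $Ly$ for exactly one $y$. So all the functors $\Phi$ are
equivalences by Lemma~\ref{lem:pfree}, and we may define, as in
\eqref{eq:unit},
\[
 j_{Ly}=e_{LSy}\cdot L\iota_y,\qquad
 \theta_{Ly}=\Upsilon_y\maps\ \Phi(j_{Ly})=\sigma_{Sy}\cdot S\iota_y\To 1_{Sy}.
\]
These commute with every $k\maps X\to Y$, because $L$, $S$, $e$, $\iota$ and
$\Upsilon$ are cells of $[\K,\Gray]$. Proposition~\ref{prop:crit} gives
$R\dashv_p L$ with counit $\varepsilon$. Reversing the morphisms gives
$U\dashv_p F$ in the full sub-$\Gray$-category $\EM(\K)$ of
$[\K,\Gray]^{\op}$.
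\end{proof}

\begin{cor}
Every Frobenius pseudomonoid in a semistrict monoidal 2-category $\mathcal M$
is generated by a pseudo ambijunction in the semistrict 3-category
$\EM(\Sigma\mathcal M)$, which contains $\Sigma\mathcal M$ as a full
sub-$\Gray$-category.
\end{cor}

\begin{proof}
Take $\K=\Sigma\mathcal M$ in Theorem~\ref{thm:pmain}.
\end{proof}

\begin{cor}
For a Frobenius pseudomonad $(\T,\varepsilon)$ on $B$ in $\K$, the free
pseudoalgebra morphism $\K(-,B)\to\Alg$ is right pseudoadjoint to the forgetful
one in $[\K^{\op},\Gray]$, with counit $\varepsilon$. If $\T$ has an
Eilenberg-Moore object in $\K$, then $U\dashv_p F$ in $\K$ with counit
$\varepsilon$.
\end{cor}

\begin{proof}
Since $\Gray$-functors preserve pseudoadjunctions, the proof of
Corollary~\ref{cor:internal} applies with $\Gray$ in place of $\Cat$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abrams} L.~Abrams, Two-dimensional topological quantum field theories
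and Frobenius algebras, \emph{J. Knot Theory Ramifications} 5 (1996), 569--587.

\bibitem{BG} G.~B\"ohm and J.~G\'omez-Torrecillas, Firm Frobenius monads and
firm Frobenius algebras, arXiv:1304.6541.

\bibitem{Dostal} M.~Dost\'al, B\'enabou's theorem for pseudoadjunctions,
arXiv:1707.04074.

\bibitem{EM} S.~Eilenberg and J.~C. Moore, Adjoint functors and triples,
\emph{Illinois J. Math.} 9 (1965), 381--398.

\bibitem{Fiore} T.~M. Fiore, Pseudo limits, biadjoints, and pseudo algebras:
categorical foundations of conformal field theory, \emph{Mem. Amer. Math. Soc.}
182 (2006); arXiv:math/0408298.

\bibitem{HK} C.~Heunen and M.~Karvonen, Reversible monadic computing,
arXiv:1505.04330.

\bibitem{Kelly} G.~M. Kelly, \emph{Basic Concepts of Enriched Category Theory},
London Math. Soc. Lecture Note Series 64, Cambridge University Press, 1982.

\bibitem{Kleiner} M.~Kleiner, Adjoint monads and an isomorphism of the Kleisli
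categories, \emph{J. Algebra} 133 (1990), 79--82.

\bibitem{Lack} S.~Lack, A coherent approach to pseudomonads, \emph{Adv. Math.}
152 (2000), 179--202.

\bibitem{LS} S.~Lack and R.~Street, The formal theory of monads II,
\emph{J. Pure Appl. Algebra} 175 (2002), 243--265.

\bibitem{Lauda} A.~D. Lauda, Frobenius algebras and ambidextrous adjunctions,
\emph{Theory Appl. Categ.} 16 (2006), 84--122; arXiv:math/0502550.

\bibitem{Lawvere} F.~W. Lawvere, Ordinal sums and equational doctrines, in
\emph{Seminar on Triples and Categorical Homology Theory}, Lecture Notes in
Math. 80, Springer, 1969, 141--155.

\bibitem{Mar} F.~Marmolejo, Doctrines whose structure forms a fully faithful
adjoint string, \emph{Theory Appl. Categ.} 3 (1997), 24--44.

\bibitem{Miranda} A.~Miranda, Enriched Kleisli objects for pseudomonads,
arXiv:2311.15618.

\bibitem{Muger} M.~M\"uger, From subfactors to categories and topology I,
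\emph{J. Pure Appl. Algebra} 180 (2003), 81--157.

\bibitem{StreetFib} R.~Street, Fibrations in bicategories, \emph{Cahiers
Topologie G\'eom. Diff\'erentielle} 21 (1980), 111--160.

\bibitem{StreetFrob} R.~Street, Frobenius monads and pseudomonoids,
\emph{J. Math. Phys.} 45 (2004), 3930--3948.

\end{thebibliography}

\end{document}
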